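# Long-time propagation of nerve impulses under channel noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cable equation on the line, coupled to Markov ion channels of density $N$. Previous limit theorems for this model hold on bounded time intervals. We prove that every linearly stable pulse or front survives for a time exponential in $N$. It travels at a corrected speed $c_N=c+b/N+o(1/N)$, and its position satisfies a functional central limit theorem on every diverging time scale up to $\exp(N^{1/25})$. Hence the arrival time of a spike at distance $x$ is asymptotically Gaussian with variance $\sigma^2x/(c^3N)$. The constants $b$ and $\sigma^2$ are explicit. We also show that the Langevin equation proposed for this model by Riedler, Thieullen and Wainrib has no function-valued solution, and we give a well-posed replacement with the same $b$ and $\sigma^2$.

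## 1. Model and results

### 1.1 The model

A channel has a finite set $\mathcal S$ of at least two states. Its transitions $e=(a,a')$ form a strongly connected directed graph. Write $a(e)=a$ and $\zeta_e=\mathbf 1_{a'}-\mathbf 1_a\in\mathbb R^{\mathcal S}$. At voltage $v$, a channel in state $a$ carries the current $f_a(v)$, and transition $e$ has rate $q_e(v)$.

We assume that $f_a$ and $q_e$ are real analytic near an interval $[v_-,v_+]$, that $q_e>0$ there, and that $f_a(v_-)\ge0\ge f_a(v_+)$. The deterministic model is

$$
\partial_tv=v_{xx}+f(v)\cdot p,\qquad \partial_tp=A(v)p:=\sum_e q_e(v)p_{a(e)}\zeta_e. \tag{1}
$$

We write $F(v,p)=(f(v)\cdot p,\,A(v)p)$.

The stochastic model is the compartmental model of [RTW], placed on $\mathbb R$. Each cell $I_j=[jh,(j+1)h)$ contains $\ell$ channels, so the channel density is $N=\ell/h$. Let $P_a(t,x)$ be the fraction of channels in state $a$ in the cell containing $x$. A bar denotes averaging over cells. Then

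$$
\partial_tV=V_{xx}+f(V)\cdot P, \tag{2}
$$

and each channel of $I_j$ in state $a(e)$ makes transition $e$ at rate $q_e(\bar V_j)$.

Throughout, $N\to\infty$ and $1\le\ell\le N^{1/3}$. Equivalently, $N^{-1}\le h\le N^{-2/3}$.

The process is constructed from independent Poisson clocks by thinning and Picard iteration. The iteration converges, and the solution is unique, by Gronwall's inequality applied to $\sup_x\mathbb E|V-V'|$ plus the supremum over channels of the probability of a disagreement so far. By the maximum principle and heat smoothing, $V$ stays in $[v_-,v_+]$ and is uniformly Lipschitz in $x$.

**Hypothesis (H).** System (1) has a travelling wave $\Phi(x-ct)$ with $c>0$. Here $\Phi=(\varphi,\pi)$ has limits at $\pm\infty$, $\varphi$ is nonconstant with values in $[v_-,v_+]$, and each $\pi(x)$ is a probability vector. Let $L$ be the linearisation in the moving frame, acting on bounded uniformly continuous $u=(v,p)$ with $\sum_ap_a=0$. For some bounded linear functional $\psi$ and some $C,\gamma>0$,

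$$
\|e^{tL}u+\psi(u)\Phi'\|_\infty\le Ce^{-\gamma t}\|u\|_\infty .
$$

This is the classical linear stability of a nerve impulse [Ev]. Section 6 discusses examples.

We start from $V(0)=\varphi$, with independent channels, those in $I_j$ having law $\bar\pi_j$.

### 1.2 Results

Put $\mu_e=q_e(\varphi)\pi_{a(e)}$ and $\xi_{e,x}=(0,\zeta_e\delta_x)$. Define

$$
\psi_e(x)=\psi(\xi_{e,x}),\qquad 
k_e(x)=\int_0^\infty\psi\big(D^2F(\Phi)[e^{tL}\xi_{e,x},e^{tL}\xi_{e,x}]\big)\,dt-\psi_e(x)^2\psi(\Phi''),
$$

$$
\sigma^2=\sum_e\int\mu_e\psi_e^2\,dx,\qquad b=\frac12\sum_e\int\mu_ek_e\,dx .
$$

Section 2 shows that these are well defined, and that $\sigma^2>0$ unless all the $f_a$ coincide.

**Theorem 1.** Assume (H). There are deterministic speeds

$$c_N=c+b/N+O(N^{-7/6})$$

with the following property. For every $\delta>0$ there are $\kappa,C>0$ and, for large $N$, an adapted process $X_t$ such that:

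**(a) Survival.** With probability at least $1-e^{-\kappa N}$, for all $t\le e^{\kappa N}$ and $|x|\le e^{2\kappa N}$,

$$
|V(t,x)-\varphi(x-X_t)|+\Big|\int_x^{x+1}\big(P(t,y)-\pi(y-X_t)\big)dy\Big|\le\delta .
$$

**(b) Martingale decomposition.** We have $X_t=X_0+c_Nt+\mathsf M_t+\varepsilon_t$, where $\mathbb EX_0^2\le C/N$ and $|\varepsilon_t|\le t\exp(-\kappa N^{1/24})$. The martingale $\mathsf M$ has jumps at most $C/N$, and

$$\mathbb E\big|N\langle\mathsf M\rangle_t-\sigma^2t\big|\le CtN^{-1/6}\qquad(t\le e^{\kappa N}).$$

**(c) Invariance principle.** If $T=T(N)\to\infty$ and $T\le\exp(N^{1/25})$, then

$$
\Big(\sqrt{N/T}\,\big(X_{Tt}-c_NTt\big)\Big)_{t\ge0}\Rightarrow\sigma B,
$$

where $B$ is standard Brownian motion. In particular, $X_{Nt}-cNt\Rightarrow bt+\sigma B_t$.

The exponential order in (a) is optimal. In each unit of time, with conditional probability at least $e^{-CN}$, the clocks drive all channels in cells meeting $[0,1]$ into one state. Irreducibility gives $\inf_{a,x}\pi_a(x)>0$. So for small $\delta$ and any choice of $X$, the inequality in (a) fails by time $e^{2CN}$ with probability tending to one.

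**Corollary 2 (spike-time jitter).** Let $v_*>\varphi(+\infty)$ be a threshold whose rightmost crossing $\varphi(x_*)=v_*$ has $\varphi'(x_*)<0$. Let $T_{\rm arr}(x)=\inf\{t:V(t,x)\ge v_*\}$. If $x=x(N)\to\infty$ and $x\le\exp(N^{1/25})$, then

$$
\sqrt{N/x}\,\Big(T_{\rm arr}(x)-\frac{x-x_*}{c_N}\Big)\Rightarrow\mathcal N(0,\sigma^2/c^3).
$$

The stated motivation of [RTW] was to justify a Langevin approximation, whose well-posedness they left open. In terms of independent space-time white noises $\dot W_e$, their system is (2) together with

$$
dP=A(V)P\,dt+N^{-1/2}\sum_e\zeta_e\sqrt{q_e(V)P_{a(e)}}\,dW_e. \tag{3}
$$

**Theorem 3.**

**(a)** In any space dimension, (3) has no locally integrable solution starting from probability vectors, on any time interval of positive length.

**(b)** Assume (H), fix $\delta>0$, take $\kappa>0$ small, and put $\Lambda=[-3e^{2\kappa N},3e^{2\kappa N}]$. Replace (3) by

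$$
dP=A(V)P\,dt+N^{-1/2}\mathbf 1_\Lambda\sum_e\zeta_e\sqrt{q_e(V)\Pi_{a(e)}}\,dW_e,\qquad \partial_t\Pi=A(V)\Pi, \tag{4}
$$

with $P(0)=\Pi(0)=\pi$. The system (2), (4) has a unique maximal mild solution, with $P$ locally in $H^{-3/4}$. It lives until time $e^{\kappa N}$ with probability at least $1-e^{-\kappa N}$. Theorem 1 and Corollary 2 hold for it, with its own $c_N$ and with the same $b$ and $\sigma^2$. In Theorem 1(a), the average of $P$ is then taken against a smooth bump function.

### 1.3 Previous results

For spatial channel models, the known limit theorems are laws of large numbers [Au, RTW, FMM] and central limit theorems [RTW, RT, GT], all on bounded time intervals. Spike jitter in such models has been studied by simulation [Ho, FL]. Speed corrections and diffusion of order $1/N$ for particle fronts are predicted in the physics literature; see [KMS].

More is known for SPDEs with Gaussian noise of amplitude $\epsilon$, which corresponds to $N^{-1/2}$.

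- Waves persist for exponentially long times [HH].
- On compact domains the phase obeys a law of large numbers, to precision $o(\epsilon^2)$ in the speed, on such times [AM]. Conditional expected speeds have expansions to every order [BHH].
- Phase fluctuations have been identified on the time scale $\epsilon^{-2}$ [Fu, BDP], recently also for pushed fronts with Wright–Fisher noise [EFHP]. The phase reduction of [KW] goes a logarithmic factor further.

For mean-field rotators, phase diffusion is known on the time scale $N$ [BGP].

To my knowledge, Theorem 1 is the first long-time propagation theorem for the microscopic channel model. I also know of no small-noise invariance principle for a travelling pulse on superpolynomial time scales, even for SPDEs.

**Method.** We start from the isochronal phase [Gu, Fu, AM]. We correct it repeatedly, in the manner of perturbed test functions [PSV], until its drift under the jump dynamics is constant up to a stretched-exponential error. The series of correctors is truncated optimally, as in Neishtadt's averaging theorem [Ne]. The result is close in spirit to the stochastic phase of [SP].

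**Limits of the result.** Hypothesis (H) is a theorem for FitzHugh–Nagumo pulses. For the original Hodgkin–Huxley parameters I know only numerical verification. Between times $\exp(N^{1/25})$ and $e^{\kappa N}$, part (b) gives the speed, but we do not claim the invariance principle.

## 2. The deterministic flow

The constants $C,c_0,\gamma>0$ may change from line to line and do not depend on $N$ or $h$.

### 2.1 Spaces

Fix $0\le\chi\in C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\chi(\cdot-k)=1$, and put $\chi_y=\chi(\cdot-y)$. For complex $u=(v,p)$ and $0\le\eta\le1$, set

$$
|u|_y=\|\chi_yv\|_{H^{3/4}}+\|\chi_yp\|_{H^{-3/4}},\qquad 
\|u\|_{\theta,\eta}=\sup_y e^{-\eta|y-\operatorname{Re}\theta|}|u|_y,\qquad \|u\|=\|u\|_{0,0}.
$$

Restricting $y$ to $\mathbb Z$, or moving $\theta$ by a bounded amount, gives an equivalent norm.

Let $\mathcal B$ be the $\|\cdot\|$-closure of the $C_b^\infty$ pairs with $\sum_ap_a=0$. It contains $\xi_{e,x}$, and all such pairs with $v$ bounded Lipschitz and $p$ uniformly locally in $L^2$. States belong to $\Phi+\mathcal B$. A superscript $-$ on a norm means that $v$ is also measured in $H^{-3/4}$. Write

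$$\tau_yu=u(\cdot-y),\qquad\Phi_\theta=\tau_\theta\Phi,\qquad\mathcal M=\{\Phi_\theta:\theta\in\mathbb R\}.$$

Since $(\varphi,\varphi',\pi)$ is a bounded orbit of an analytic ODE, $\theta\mapsto\Phi_\theta$ extends boundedly and holomorphically to a strip.

Let $\Omega$ be a small convex complex neighbourhood of $[v_-,v_+]$. Let $\mathcal D$ be the convex set of states with $\|z\|<C_0$ and $\overline{v(\mathbb R)}\subset\Omega$. For large $C_0$ it contains $Z_t=(V_t,P_t)$ and a neighbourhood of $\mathcal M$.

The space $H^{3/4}$ is an algebra, embeds in $C^{1/4}$, and acts on $H^{-3/4}$ by multiplication. Hence $F$ is holomorphic on $\mathcal D$. With $E_t=\operatorname{diag}(e^{t\partial_x^2},I)$, we have, uniformly in $\theta$ and $\eta$,

$$
\|DF(z)u\|^-_{\theta,\eta}\le C\|u\|_{\theta,\eta},\qquad
\|E_tu\|_{\theta,\eta}\le Ce^{Ct}\min\big(\|u\|_{\theta,\eta},\,t^{-3/4}\|u\|^-_{\theta,\eta}\big).
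$$

For the second bound, estimate $\chi_ye^{t\partial_x^2}\chi_k$ by Fourier transform if $|y-k|\le3$, and by the Gaussian kernel otherwise.

Let $K$ be a càdlàg path with $K_0=0$ and zero $v$-component. Consider

$$
z_t=E_tz_0+\int_0^tE_{t-s}F(z_s)\,ds+K_t. \tag{5}
$$

By the singular Gronwall inequality, two solutions in $\mathcal D$ satisfy

$$
\|z_t-z_t'\|_{\theta,\eta}\le Ce^{Ct}\Big(\|z_0-z_0'\|_{\theta,\eta}+\sup_{s\le t}\|K_s-K_s'\|_{\theta,\eta}\Big). \tag{6}
$$

This uses only local seminorms, so it also applies to bounded solutions whose integrals are understood pointwise.

By Picard iteration and (6), a solution exists on any given time interval if $z_0$ is close enough to $\mathcal M$ and $K$ is small enough. For $K=0$ we write $z_t=S_tz_0$. The map $S_t$ is holomorphic and commutes with translations, and $e^{tL}=\tau_{-ct}DS_t(\Phi)$.

**Lemma 4.** The functional $\psi$ extends to $\mathcal B$, and $\|e^{tL}u+\psi(u)\Phi'\|\le Ce^{-\gamma t}\|u\|$.

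*Proof.* By density, take $u=(v_0,p_0)$ smooth. Work in the fixed frame, with $\varphi$ and $\pi$ evaluated at $x-ct$. Starting from $u$, solve

$$\partial_tp^1=A(\varphi)p^1,\qquad \partial_tv^1=v^1_{xx}-v^1+f(\varphi)\cdot p^1.$$

By Doeblin's argument, the propagator of the first equation decays exponentially on vectors of sum zero, uniformly in $x$. By Duhamel's formula, so does its $x$-derivative. Heat smoothing then gives $\|(v^1,p^1)(t)\|\le Ce^{-\gamma t}\|u\|$.

The remainder solves the linearised equation with zero initial data and source

$$\big((1+f'(\varphi)\cdot\pi)v^1,\ v^1A'(\varphi)\pi\big).$$

The sup norm of this source is at most $Ce^{-\gamma t}\|u\|$. By (H), the remainder converges exponentially in sup norm to a multiple of $\Phi'(\cdot-ct)$, with coefficient $O(\|u\|)$. Heat smoothing over the last unit of time upgrades the convergence to $\|\cdot\|$. Comparison with (H) shows that the coefficient is $-\psi(u)$. ∎

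### 2.2 The isochronal phase is exponentially local

**Lemma 5.** There are $\delta_1,\eta_0>0$ and a holomorphic function $\Theta$ on $\mathcal T=\{z:\operatorname{dist}(z,\mathcal M)<\delta_1\}$ with the following properties. The flow from $\mathcal T$ is global. Put $Q_t(z)=S_tz-\Phi_{\Theta(z)+ct}$. If $\theta\in\mathbb R$, $\|z-\Phi_\theta\|<\delta_1$ and $0\le\eta\le2\eta_0$, then

$$
|D\Theta(z)u|\le C\|u\|_{\theta,\eta},\qquad \|DQ_t(z)u\|_{\theta+ct,\eta}\le Ce^{-\gamma t}\|u\|_{\theta,\eta}, \tag{7}
$$

$$
\|Q_t(z)\|_{\theta+ct,\eta}\le Ce^{-\gamma t}\|z-\Phi_\theta\|_{\theta,\eta}. \tag{8}
$$

Moreover, $\Theta$ is real on real states, and

$$\Theta(\Phi_\theta)=\theta,\qquad\Theta(\tau_yz)=\Theta(z)+y,\qquad\Theta(S_tz)=\Theta(z)+ct$$

wherever both sides are defined.

*Proof.* By translation, take $\theta=0$. Choose $x_0$ with $\varphi'(x_0)\ne0$. Near $\Phi$, define a holomorphic function $\vartheta$ by $\varphi(x_0-\vartheta(v,p))=v(x_0)$ and $\vartheta(\Phi)=0$. For a large time $m$, put $G=\tau_{-cm}S_m$ and

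$$
g(\alpha,u)=\vartheta(G(\Phi_\alpha+u))-\alpha,\qquad H(\alpha,u)=G(\Phi_\alpha+u)-\Phi_{\alpha+g(\alpha,u)}.
$$

Both vanish at $u=0$, for all small complex $\alpha$.

*Weighted contraction.* The operator $H_1=D_uH(0,0)$ equals $(I+\Phi'D\vartheta(\Phi))e^{mL}$, and the first factor annihilates $\Phi'$. Lemma 4 and (6) give

$$\|H_1u\|\le Ce^{-\gamma m}\|u\|,\qquad |H_1u|_y\le C_m(\|u\|_{y,1}+\|u\|_{0,1}).$$

Let $\rho$ be a smooth cutoff with uniformly bounded derivative, equal to $1$ within distance $\varrho$ of $\{0,y\}$ and to $0$ beyond distance $\varrho+1$. Apply the first bound to $\rho u$ and the second to $(1-\rho)u$. For $\eta\le1/2$,

$$
e^{-\eta|y|}|H_1u|_y\le\big(Ce^{-\gamma m+\eta(\varrho+2)}+C_me^{-\varrho/2}\big)\|u\|_{0,\eta}.
$$

Choose $m$, then $\varrho$, then $\eta_0$, so that the bracket is at most $1/4$ for $\eta\le2\eta_0$.

By (6), $D_ug$ and $D_uH$ are bounded near $(0,0)$ in all these weighted norms. By Cauchy's formula they are Lipschitz there. So on a smaller neighbourhood, $D_uH$ has norm at most $1/2$ for each $\|\cdot\|_{0,\eta}$. Also $|g|+|\partial_\alpha g|+\|\partial_\alpha H\|\le C\|u\|$.

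*Iteration.* Start from $(\alpha_0,u_0)=(0,z-\Phi)$ and put

$$\alpha_{n+1}=\alpha_n+g(\alpha_n,u_n),\qquad u_{n+1}=H(\alpha_n,u_n).$$

Then $G^nz=\Phi_{\alpha_n}+u_n$ and $\|u_n\|\le2^{-n}\|u_0\|$. The $\alpha_n$ stay small and converge uniformly to a holomorphic function $\Theta(z)$.

For a direction $\xi$, put $a_n=D\alpha_n\xi$ and $w_n=\|Du_n\xi\|_{0,\eta}$. Then

$$
|a_{n+1}-a_n|\le C(2^{-n}|a_n|+w_n),\qquad w_{n+1}\le\tfrac12w_n+C2^{-n}|a_n|.
$$

The quantity $|a_n|+2Cw_n$ grows by a factor at most $1+C'2^{-n}$ per step, so it is bounded. It follows that

$$w_n+|a_{n+1}-a_n|\le C(3/4)^n\|\xi\|_{0,\eta}.$$

This proves (7) for $t\in m\mathbb N$. Applying $S_s$ with $s\le m$ gives the remaining times. Since $Q_t(\Phi)=0$, integrating (7) along a segment gives (8).

The wave is nonconstant and has limits at infinity, so two translates are close only if their shifts are close. Hence $Q_t(z)\to0$ determines $\Theta(z)$. The local definitions therefore agree, and the stated identities follow. ∎

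### 2.3 The constants

Comparing (7) with Lemma 4 gives $D\Theta(\Phi)=\psi$. By heat smoothing, $\psi=\psi e^{L}$ is also bounded for $\|\cdot\|^-$. Differentiating $\Theta=\Theta\circ\tau_{-ct}S_t$ twice at $\Phi$ gives

$$
D^2\Theta(\Phi)[\xi,\xi]=D^2\Theta(\Phi)[e^{tL}\xi,e^{tL}\xi]+\int_0^t\psi\big(D^2F(\Phi)[e^{sL}\xi,e^{sL}\xi]\big)ds .
$$

The identity $\Theta(\Phi_\theta)=\theta$ gives $D^2\Theta(\Phi)[\Phi',\Phi']=-\psi(\Phi'')$. Letting $t\to\infty$, we find

$$k_e(x)=D^2\Theta(\Phi)[\xi_{e,x},\xi_{e,x}].$$

By translation, $\psi_e(x)=D\Theta(\Phi_{-x})\xi_{e,0}$, which is smooth in $x$. Thus (7) and Cauchy's formula give

$$
|\psi_e(x)|+|\psi_e'(x)|+|k_e(x)|\le Ce^{-2\eta_0|x|}. \tag{9}
$$

Suppose that $\sigma^2=0$ and that the $f_a$ do not all coincide. The $\zeta_e$ span the vectors of sum zero, so on test functions $\psi(v,p)=\psi^0(v)$ for a distribution $\psi^0$.

Apply $\psi L=0$ to $(0,p)$. This shows that $\psi^0$ vanishes on an interval where two of the $f_a(\varphi)$ differ. Apply it to $(v,0)$. This shows that $\psi^0$ solves a linear second-order ODE. Hence $\psi^0=0$, and (7) gives $\psi=0$. This contradicts $\psi(\Phi')=-1$.

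## 3. A phase with almost constant drift

### 3.1 Extending the generator

The generator of $Z$ is naturally defined for step functions $p$. We first extend it holomorphically.

Fix $\beta\in C_c^\infty(0,1)$ with integral one. Let $\hat p$ be the step function with value $\langle p,h^{-1}\beta(\cdot/h-j)\rangle$ on $I_j$. Then $\hat p=p$ for step functions. Define

$$
J_{j,e}=\ell^{-1}(0,\zeta_e\mathbf 1_{I_j}),\qquad \lambda_{j,e}(z)=\ell\,q_e(\bar v_j)\,\hat p_{a(e),j},\qquad R(z)=\big(0,(A(\bar v)-A(v))\hat p\big).
$$

The process $Z$ jumps by $J_{j,e}$ at rate $\lambda_{j,e}(Z)$. Its mean drift is that of (1) plus $R(Z)$. Its generator is therefore $\mathcal L+\mathcal P$, where

$$
\mathcal Lw(z)=\tfrac{d}{dt}\big|_{0+}w(S_tz),\qquad 
\mathcal Pw(z)=Dw(z)R(z)+\sum_{j,e}\lambda_{j,e}(z)\,\omega_{j,e}(z),
$$

$$
\omega_{j,e}(z)=w(z+J_{j,e})-w(z)-Dw(z)J_{j,e}.
$$

The version of Dynkin's formula that we need is proved in Section 4. Since $H^{3/4}\subset C^{1/4}$,

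$$
\|J_{j,e}\|\le C/N,\qquad \|NJ_{j,e}-\xi_{e,x}\|\le Ch^{1/4}\quad(x\in I_j). \tag{10}
$$

**Lemma 6.** Let $\sum^{(k)}$ denote the sum over cells meeting $[k,k+1]$. For $z\in\mathcal D$,

$$
{\sum}^{(k)}|\lambda_{j,e}(z)|\le CNh^{-3/4},\qquad {\sum}^{(k)}|D\lambda_{j,e}(z)u|\le CNh^{-3/4}\sup_{|y-k|\le5}|u|_y,
$$

$$
\|R(z)\|\le Ch^{1/4},\qquad \|DR(z)u\|_{\theta,\eta}\le Ch^{1/4}\|u\|_{\theta,\eta}.
$$

If $z=Z_t$ or $z\in\mathcal M$, then $\|\mathbf 1_\Lambda R(z)\|\le Ch^{7/4}$ for every union of cells $\Lambda$.

*Proof.* All norms in this proof are local. For a step function $g$, interpolation between $L^2$ and $H^1$ gives

$$\Big\|\sum_jg_j\beta(\cdot/h-j)\Big\|_{H^{3/4}}\le Ch^{-3/4}\|g\|_{L^2}.$$

By duality, $\|\hat p\|_{L^2}\le Ch^{-3/4}\|p\|_{H^{-3/4}}$. This proves the bounds on $\lambda$.

The Gagliardo formula and the Sobolev embedding give

$$\|v-\bar v\|_{L^2}\le Ch^{3/4}\|v\|_{H^{3/4}},\qquad\|v-\bar v\|_\infty\le Ch^{1/4}\|v\|_{H^{3/4}}.$$

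By duality, a function $g$ with zero mean on every cell satisfies

$$\|g\|_{H^{-3/4}}\le C\min(h^{1/4}\|g\|_{L^1},\,h^{3/4}\|g\|_{L^2}).$$

Now write, with $A_2$ bounded and holomorphic,

$$(A(v)-A(\bar v))\hat p=(v-\bar v)A'(\bar v)\hat p+(v-\bar v)^2A_2(v,\bar v)\hat p.$$

The first term has zero cell means and $L^1$ norm $O(1)$. The second has $L^1$ norm $O(h^{1/4})$. Both are therefore $O(h^{1/4})$ in $H^{-3/4}$. Differentiating produces terms of the same two forms, linear in $u$.

If $v$ is Lipschitz and $p$ is bounded, the two terms are $O(h)$ and $O(h^2)$ pointwise. This gives the last claim. ∎

### 3.2 Nested domains

On $\mathcal T$, let $\nu(z)=\sup_{t\ge0}\operatorname{dist}(S_tz,\mathcal M)$. By (7), $\nu$ is locally Lipschitz with a uniform constant and is comparable to $\operatorname{dist}(z,\mathcal M)$. For $1\le r\le2$, put

$$U_r=\{z\in\mathcal T:\nu(z)<r\delta_1/4\}.$$

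These open sets have three properties.

- They are invariant under the flow and under translations.
- If $z\in U_r$, then $\Phi_{\Theta(z)+y}\in U_r$ for real $y$, because $Q_t(z)\to0$.
- The $c_0d$-neighbourhood of $U_{r-d}$ lies in $U_r$.

For $w$ holomorphic on $U_r$, define

$$
[w]_r=\sup\big\{|Dw(z)u|:\ z\in U_r,\ \|u\|_{\Theta(z),r\eta_0}\le1\big\},\qquad \|w\|_r=[w]_r+\sup_{U_r}|w|.
$$

Decreasing $r$ both shrinks the domain and weakens the localisation. By (7), $[\Theta]_2\le C$. We call $w$ *periodic* if $w\circ\tau_h=w$.

Let $z\in U_{r-d}$, $\theta=\operatorname{Re}\Theta(z)$ and $k\le3$. Cauchy's formula gives

$$
|D^kw(z)[u_1,\dots,u_k]|\le Cd^{1-k}[w]_r\|u_1\|_{\theta,r\eta_0}\prod_{i\ge2}\|u_i\|. \tag{11}
$$

If $k\ge2$ and $u_2$ is supported within distance $1$ of $x$, then also

$$
|D^kw(z)[u_1,\dots,u_k]|\le Cd^{1-k}[w]_r\,e^{-d\eta_0|x-\theta|}\|u_1\|_{\theta,(r-d)\eta_0}\prod_{i\ge2}\|u_i\|. \tag{12}
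$$

To prove (12), split $u_1$ smoothly at distance $|x-\theta|$ from $\theta$. For the outer part, use (11) as written. For the inner part, use (11) with the weight on $u_2$.

**Lemma 7.** Let $w\circ\tau_h-w$ be constant and $d\ge N^{-1/2}$. For large $N$, $\mathcal Pw$ is periodic and

$$\|\mathcal Pw\|_{r-d}\le Ch^{1/4}d^{-3}[w]_r.$$

*Proof.* Normalise $[w]_r=1$, and let $\|u\|_{\theta,(r-d)\eta_0}\le1$. The segment from $z\in U_{r-d}$ to $z+J_{j,e}$ lies in $U_{r-d/2}$. Taylor's formula and (10)–(12) give

$$
|\omega_{j,e}|\le Cd^{-1}N^{-2}e^{-r\eta_0|jh-\theta|},\qquad |D\omega_{j,e}u|\le Cd^{-2}N^{-2}e^{-d\eta_0|jh-\theta|/2}.
$$

Sum over unit intervals, using Lemma 6 and $\sum_ke^{-d\eta_0|k|/2}\le C/d$. The jump part of $\mathcal Pw$ and its derivative in direction $u$ are at most $CN^{-1}h^{-3/4}d^{-3}$. This is at most $Ch^{1/4}d^{-3}$, since $N^{-1}\le h$.

By Lemma 6 and (11), the term $Dw\,R$ contributes at most $Ch^{1/4}d^{-1}$. Periodicity follows from the definitions. ∎

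For periodic $g$, put $\langle g\rangle=h^{-1}\int_0^hg(\Phi_y)\,dy$ and

$$
\mathcal Kg(z)=\int_0^\infty\big[g(S_tz)-g(\Phi_{\Theta(z)+ct})\big]dt-\frac1c\int_0^h\frac yh\,g(\Phi_{\Theta(z)+y})\,dy .
$$

The second term removes the oscillation caused by the lattice. This is where we use that the wave moves.

**Lemma 8.** The function $\mathcal Kg$ is periodic and $\|\mathcal Kg\|_{r-d}\le Cd^{-1}\|g\|_r$. On real states, $\mathcal L\mathcal Kg=\langle g\rangle-g$. On $\mathcal M$, $|\mathcal Kg|\le Ch\|g\|_r$.

*Proof.* A holomorphic function bounded by $1$ on $U_r$ is $C/d$-Lipschitz on $U_{r-d}$: use Cauchy's formula for nearby points and boundedness for distant ones. By (8), the first integrand is therefore at most $Cd^{-1}e^{-\gamma t}\|g\|_r$. Its derivative in direction $u$ is

$$
Dg(S_tz)DQ_t(z)u-\big(Dg(S_tz)-Dg(\Phi_{\Theta+ct})\big)[\Phi'_{\Theta+ct}]\;D\Theta(z)u .
$$

By (7) and the same Lipschitz bound, this is at most $Cd^{-1}e^{-\gamma t}\|g\|_r\|u\|_{\Theta(z),r\eta_0}$. The second integral has norm at most $Ch\|g\|_r$. The first integral vanishes on $\mathcal M$.

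Along the flow, the first term has derivative $g(\Phi_\Theta)-g(z)$. Integrating by parts in $y$ shows that the second term, with its sign, has derivative $\langle g\rangle-g(\Phi_\Theta)$. ∎

**Proposition 9.** There are a holomorphic function $\Theta_N$ on $U_{3/2}$, real on real states, and a number $c_N=c+b/N+O(h^{1/4}/N)$ such that

$$
\|\Theta_N-\Theta\|_{3/2}\le Ch^{1/4},\qquad |\Theta_N-\Theta|\le Ch\ \text{ on }\mathcal M, \tag{13}
$$

and, on real states in $U_{3/2}$,

$$
|(\mathcal L+\mathcal P)\Theta_N-c_N|\le C\exp(-c_0h^{-1/16}). \tag{14}
$$

*Proof.* Put $w_0=\Theta$, $g_i=\mathcal Pw_i$ and $w_{i+1}=\mathcal Kg_i$. Lemmas 7 and 8 with $d=1/8$ give

$$\|g_0\|_{15/8}+\|w_1\|_{7/4}\le Ch^{1/4}.$$

Let $n=\lfloor c_1h^{-1/16}\rfloor$ with $c_1$ small. In the next $2n-1$ applications of the lemmas, take $d=1/(8n)$. The radius stays above $3/2$. Each pair of applications multiplies the norm by at most $Ch^{1/4}n^4\le1/2$. Hence

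$$\|w_i\|_{3/2}+\|g_i\|_{3/2}\le C2^{-i}h^{1/4}\qquad(1\le i\le n).$$

Set $\Theta_N=\sum_{i=0}^nw_i$ and $c_N=c+\langle\mathcal P\Theta_N\rangle$. This gives (13). Since $\mathcal L\Theta=c$, the sum telescopes:

$$(\mathcal L+\mathcal P)\Theta_N=c_N+g_n-\langle g_n\rangle.$$

This gives (14).

It remains to evaluate $\mathcal P\Theta_N$ at $\Phi_\theta\in\mathcal M$. For $x\in I_j$, (10), (11) and (13) give

$$
\lambda_{j,e}=Nh\big(\mu_e(x-\theta)+O(h)\big),\qquad 
2N^2\omega_{j,e}=k_e(x-\theta)+O\big(h^{1/4}e^{-\eta_0|x-\theta|}\big).
$$

The term containing $R$ is $O(h^{7/4})$, and $h^{7/4}\le h^{1/4}/N$. Summing gives $\mathcal P\Theta_N(\Phi_\theta)=b/N+O(h^{1/4}/N)$. ∎

## 4. Proof of Theorem 1 and Corollary 2

### Step 1. A pathwise estimate

Let $t_n=nm$, with $m$ large. Consider a real solution of (5) such that

$$\|z_0-\Phi\|\le\delta',\qquad \sup_{t\in[t_n,t_{n+1}]}\|K_t-K_{t_n}\|\le\delta'\quad\text{for all }n.$$

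Put $\theta_t=\Theta(z_t)$ and $u_t=z_t-\Phi_{\theta_t}$. For $\eta\in\{0,\eta_0\}$, put

$$\Delta_n=\sup_{t\in[t_n,t_{n+1}]}\|K_t-K_{t_n}\|_{\theta_{t_n},\eta}.$$

Let $t=t_n+s$ with $s\le m$. By (6), $z_t=S_sz_{t_n}+O(C_m\Delta_n)$ in the weighted norm. By (7),

$$\theta_t=\theta_{t_n}+cs+O(C_m\Delta_n),\qquad u_t=Q_s(z_{t_n})+O(C_m\Delta_n).$$

So (8) gives

$$
\|u_t\|_{\theta_t,\eta}\le Ce^{-\gamma s}\|u_{t_n}\|_{\theta_{t_n},\eta}+C_m\Delta_n, \tag{15}
$$

where $C$ does not depend on $m$ once $\delta'$ is small.

Fix $m$ with $Ce^{-\gamma m}\le1/2$. For small $\delta'$, induction with $\eta=0$ shows that the solution is global, stays in $U_1$, and satisfies

$$\|u_t\|\le C\delta',\qquad|\theta_t|\le C(1+t).$$

### Step 2. The noise

Write

$$\Big(0,\ P_t-P_0-\int_0^tA(V)P\,ds\Big)=\int_0^tR(Z_s)\,ds+M_t.$$

Then $Z$ solves (5), pointwise, with this forcing.

Let $\Lambda$ be any union of cells. The process $Y_t=\chi_k\mathbf 1_\Lambda(M_{t_n+t}-M_{t_n})$ is a martingale in the Hilbert space $H^{-3/4}$. Its jumps have size at most $C/N$ and total rate at most $CN$. We claim that

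$$
\mathbb P\Big(\sup_{t\le m}\|Y_t\|_{H^{-3/4}}\ge y\ \Big|\ \mathcal F_{t_n}\Big)\le Ce^{-c_0Ny^2},\qquad0<y\le1. \tag{16}
$$

This is a standard type of bound (compare [Pi]). Put $\mathsf n(Y)=(y^2/4+\|Y\|^2)^{1/2}$ and $\alpha=\epsilon Ny$. The second derivative of $e^{\alpha\mathsf n}$ has norm at most $(\alpha^2+2\alpha/y)e^{\alpha\mathsf n}$. Therefore

$$\exp\big(\alpha\mathsf n(Y_t)-C(\alpha^2+\alpha/y)t/N\big)$$

is a supermartingale. The maximal inequality with small $\epsilon$ gives (16).

The same argument, adding one channel at a time, applies to $\chi_k\mathbf 1_\Lambda(P_0-\bar\pi)$. Also $|\bar\pi-\pi|\le Ch$.

### Step 3. Localisation and survival

On the whole line the noise is large somewhere at every positive time. We therefore compare $Z$ with a solution driven by only part of it.

Put $T_N=e^{\kappa N}$. Let $\Lambda$ be the smallest union of cells containing $[-3T_N^2,3T_N^2]$, and set

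$$K_t=\mathbf 1_\Lambda\Big(\int_0^tR(Z_s)\,ds+M_t\Big),\qquad \tilde Z_0=\Phi+\mathbf 1_\Lambda(Z_0-\Phi).$$

Let $t_*$ be the first time that $\|K_t-K_{t_n}\|\ge\delta'/2$ for some $n$ with $t\in[t_n,t_{n+1}]$, capped at $T_N$. If $\|\tilde Z_0-\Phi\|>\delta'$, put instead $t_*=0$ and $\tilde Z_0=\Phi$.

Use Lemma 6, (16) and a union bound over $O(T_N^3)$ pairs $(k,n)$. For small $\kappa$ and large $N$,

$$
\mathbb P(t_*<T_N)\le Ce^{3\kappa N-c_0\delta'^2N}\le e^{-\kappa N}. \tag{17}
$$

Let $\tilde Z$ solve (5) with forcing $K_{t\wedge t_*}$. The overshoot at $t_*$ is $O(1/N)$, so Step 1 applies. From now on $\theta_t$ and $u_t$ refer to $\tilde Z$.

The centre $\theta_{t_n}$ is $\mathcal F_{t_n}$-measurable and the exponential weights are summable. So (16) gives $\mathbb E\Delta_n^4\le CN^{-2}$ for $\eta=\eta_0$. The initial error obeys the same bound. Iterating (15),

$$
\sup_n\mathbb E\sup_{t\in[t_n,t_{n+1}]}\|u_t\|_{\theta_t,\eta_0}^4\le CN^{-2}. \tag{18}
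$$

On $\{t_*>0\}$ and for $t\le t_*$, the initial data and forcings of $Z$ and $\tilde Z$ agree on $\Lambda$. Elsewhere they differ pointwise by at most $C(1+t)$. By (6),

$$
\|Z_t-\tilde Z_t\|_{y,\eta_0}\le Ce^{CT_N-\eta_0T_N^2}\le e^{-N}\qquad(|y|\le2T_N^2). \tag{19}
$$

This covers $y=\theta_t$.

Define $X_t=\Theta_N(\tilde Z_t)$ for $t\le t_*$, and continue with slope $c_N$ afterwards. By (13), for $t\le t_*$,

$$
|X_t-\theta_t|\le C\big(h+\|u_t\|_{\theta_t,\eta_0}\big). \tag{20}
$$

Thus on $\{t_*=T_N\}$ we have $|Z_t-\Phi_{X_t}|_y\le C\delta'$ for all $t\le T_N$ and $|y|\le2T_N^2$. This controls the voltage pointwise. Since $P$ and $\pi$ are bounded, it also controls their averages over unit intervals, after smoothing the indicator function. Taking $\delta'$ small proves (a). The bound on the initial error also gives $\mathbb EX_0^2\le C/N$.

### Step 4. The drift

There are finitely many channels in $\Lambda$. Between their jumps, $K$ is $C^1$, with

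$$\dot K=\mathbf 1_\Lambda R(Z)-\sum_{I_j\subset\Lambda,\,e}\lambda_{j,e}(Z)J_{j,e}.$$

There, (5) and (6) give

$$\tilde Z_{t+\epsilon}=S_\epsilon\tilde Z_t+K_{t+\epsilon}-K_t+O(\epsilon^{5/4}).$$

So $X$ has the continuous right derivative $\mathcal L\Theta_N(\tilde Z)+D\Theta_N(\tilde Z)\dot K$.

Add the jumps and compensate them. Up to $t_*$, the process $X-X_0$ is then a martingale $\mathsf M$, with jumps $O(1/N)$, plus the integral of a drift. This drift is $(\mathcal L+\mathcal P)\Theta_N(\tilde Z)$, except that $R$ and $\lambda_{j,e}$ are evaluated at $Z$ and restricted to $\Lambda$.

By (11) and (13), $|\omega_{j,e}|\le CN^{-2}e^{-3\eta_0|jh-\theta_t|/2}$. Lemma 6 and (19) therefore show that evaluating the coefficients at $\tilde Z$ changes the drift by $O(e^{-N})$. So does removing the restriction to $\Lambda$, because $\operatorname{dist}(\theta_t,\Lambda^c)\ge T_N^2$.

Since $h^{-1/16}\ge N^{1/24}$, (14) gives the bound on $\varepsilon_t$ in (b), provided $\kappa$ was chosen small enough.

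### Step 5. The bracket

Let $t<t_*$ and $\theta=\theta_t$. For $x\in I_j$, put

$$\Gamma_e(x)=N\big(\Theta_N(\tilde Z+J_{j,e})-\Theta_N(\tilde Z)\big).$$

Then

$$N\frac{d\langle\mathsf M\rangle}{dt}=\sum_e\int_\Lambda q_e(\bar V)P_{a(e)}\Gamma_e^2\,dx.$$

By (10)–(13), with $r=3/2$ and $d=1/2$,

$$|\Gamma_e(x)-\psi_e(x-\theta)|\le C\big(h^{1/4}+\|u_t\|_{\theta,\eta_0}\big)e^{-\eta_0|x-\theta|/2}.$$

Also $|\bar V-V|\le Ch$. A partition of unity, the $H^{3/4}$–$H^{-3/4}$ duality and (9) give

$$
\Big|\int\big(q_e(V)P_{a(e)}-\mu_e(x-\theta)\big)\psi_e(x-\theta)^2dx\Big|\le C\|Z_t-\Phi_\theta\|_{\theta,\eta_0}.
$$

Together with (19), these estimates yield

$$\Big|N\frac{d\langle\mathsf M\rangle}{dt}-\sigma^2\Big|\le C\big(h^{1/4}+\|u_t\|_{\theta_t,\eta_0}\big).$$

Now (17), (18) and $h^{1/4}\le N^{-1/6}$ complete the proof of (b).

For (c), we use the martingale central limit theorem [EK, Theorem 7.1.4]. Martingales starting at zero converge to $\sigma B$ if their jumps are bounded by constants tending to zero and their predictable brackets converge in probability to $\sigma^2t$ for each $t$. By (b), this applies to $\sqrt{N/T}\,\mathsf M_{Tt}$. The other two terms are $O_{\mathbb P}(T^{-1/2})$ and $O(\sqrt{NT}\,e^{-\kappa N^{1/24}})$, locally uniformly in $t$. Both tend to zero. ∎

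### Proof of Corollary 2

Take $\delta$ small in terms of $v_*$, and apply (c) with $T=x$. With probability tending to one, (a) holds and $X$ passes $3x/2$ before time $2x/c$.

The jumps of $X$ are $O(1/N)$. By (a), the threshold is therefore reached before $x-X_t$ falls below $x_*-C\delta$. It cannot be reached while $x-X_t>x_*+C\delta$. So at $t=T_{\rm arr}(x)$, the point $x-X_t$ lies in a neighbourhood of $x_*$ on which $\varphi$ has a Lipschitz inverse. By (18)–(20),

$$
|x-x_*-X_{T_{\rm arr}}|\le C\Big(h+\sup_{t\le2x/c}\|u_t\|_{\theta_t,\eta_0}\Big)=O_{\mathbb P}(x^{1/4}N^{-1/2}).
$$

This is $o_{\mathbb P}(\sqrt{x/N})$. It follows that $T_{\rm arr}/x\to1/c$ in probability. Then (c) gives

$$\sqrt{N/x}\,\big(x-x_*-c_NT_{\rm arr}\big)\Rightarrow\sigma B_{1/c}.$$

Dividing by $-c_N$ finishes the proof. ∎

## 5. Proof of Theorem 3

### Part (a)

By a locally integrable solution up to a stopping time $\mathfrak t$ we mean an adapted pair $(V,P)$ with the following properties.

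- The rates $q_e(V)$ are positive and locally bounded.
- $P$ is locally integrable in space-time, and $P_t\in L^1_{\rm loc}$ for each $t\le\mathfrak t$.
- For each vector-valued test function $g$, the process $m_t(g)=\langle P_t-P_0-\int_0^tA(V)P\,ds,\,g\rangle$ is a continuous local martingale up to $\mathfrak t$, with bracket

$$\langle m(g)\rangle_t=\frac1N\int_0^t\!\!\int\sum_eq_e(V)P_{a(e)}(\zeta_e\cdot g)^2\,dx\,ds.$$

We show that $\mathfrak t=0$ almost surely. The argument is unchanged if $P_{a(e)}$ in the bracket is replaced by its absolute value or positive part.

Put $g_n=g\sin(nx_1)$. Stop when the displayed integral, with $|P|$ in place of $P$, reaches a fixed level. The stopped martingales $m(g_n)$ have uniformly bounded brackets, so they are bounded in $L^4$.

By the Riemann–Lebesgue lemma, almost surely,

$$m_t(g_n)\to0,\qquad\langle m(g_n)\rangle_t\to\tfrac12\langle m(g)\rangle_t.$$

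Passing to the limit in $\mathbb E\,m_t(g_n)^2=\mathbb E\langle m(g_n)\rangle_t$ gives $\langle m(g)\rangle=0$. Letting the level tend to infinity removes the stopping.

Hence $P$ solves $\partial_tP=A(V)P$ for almost every $x$, and remains a probability vector. Take $g$ to be a nonzero scalar test function times a vector with distinct entries. Its bracket is then strictly positive for $0<t\le\mathfrak t$. So $\mathfrak t=0$. ∎

This parallels the ill-posedness of the Dean–Kawasaki equation [KLR].

### Part (b)

Using mean occupancies in the noise coefficient goes back to [FoL] for a single compartment.

Append $\Pi$ to the state, measure it locally in $H^{3/4}$, and let $E_t$ act on it as the identity. Multiplication by $g\in L^2(\Lambda)$ is Hilbert–Schmidt from $L^2$ to $H^{-3/4}$, with norm $C\|g\|_{L^2}$. Also $\Pi$ remains a probability vector, with $\Pi_a(t)\ge c_0e^{-Ct}$. The coefficients are therefore locally Lipschitz while $V$ stays near $[v_-,v_+]$. Picard iteration gives a unique maximal solution. It has the form (5), where $K$ is a continuous martingale in $H^{-3/4}(\mathbb R)$.

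*Sections 2 and 3.* Lemma 4 holds for the extended wave $(\varphi,\pi,\pi)$. Indeed, after the translation mode is subtracted, the new linearised component solves $\partial_t\Pi=A(\varphi)\Pi+vA'(\varphi)\pi$ with an exponentially decaying source. So Lemma 5 holds too. The function $\Theta$ is unchanged, because $(v,p)$ evolves autonomously.

Replace $\mathcal P$ by

$$
\mathcal P^{\rm L}w(z)=\frac1{2N}\sum_e\int q_e(v(x))\,\Pi_{a(e)}(x)\,D^2w(z)[\xi_{e,x},\xi_{e,x}]\,dx .
$$

By (11) and (12), $\|\mathcal P^{\rm L}w\|_{r-d}\le CN^{-1}d^{-3}[w]_r$. On $\mathcal M$ we have $\mathcal P^{\rm L}\Theta=b/N$. Proposition 9 follows with $h=1/N$.

*Steps 1–3.* These apply with $R=0$ and with $\tilde Z=Z$ up to $t_*$. The proof of (16) is the same, since the local bracket grows at rate at most $C/N$. In particular, the solution lives until $t_*$.

*Step 4.* We need Itô's formula for $w=\Theta_N$. Fix $N$ and use the stopped forcing. On $[t,t+\epsilon]$, put

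$$\Delta=K_{t+\epsilon}-K_t,\qquad\Delta^*=\sup_{s\le\epsilon}\|K_{t+s}-K_t\|.$$

Then $\mathbb E(\Delta^*)^j=O(\epsilon^{j/2})$. Linearise (5) along $S_s\tilde Z_t$, with zero initial data and forcing $K_{t+s}-K_t$, and let $y$ be the solution at $s=\epsilon$. Then $y$ is conditionally centred, and

$$\|y-\Delta\|\le C\epsilon^{1/4}\Delta^*,\qquad\|\tilde Z_{t+\epsilon}-S_\epsilon\tilde Z_t-y\|\le C\epsilon^{1/4}(\Delta^*)^2.$$

Taylor's formula at $S_\epsilon\tilde Z_t$ gives

$$
w(\tilde Z_{t+\epsilon})-w(\tilde Z_t)=\int_0^\epsilon\mathcal Lw(S_s\tilde Z_t)\,ds+Dw\,y+\tfrac12D^2w[\Delta,\Delta]+O\big(\epsilon^{1/4}(\Delta^*)^2+(\Delta^*)^3\big).
$$

Sum over a partition of mesh $\epsilon$. The error terms vanish in $L^1$. The terms $Dw\,(y-\Delta)$ are martingale differences with total variance $O(\epsilon^{1/2})$. The remaining sums converge to the usual time integral, stochastic integral and trace term.

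The drift is thus $(\mathcal L+\mathcal P^{\rm L})\Theta_N$, with the integral in $\mathcal P^{\rm L}$ restricted to $\Lambda$. The restriction is negligible, as before.

*Step 5.* We now have

$$N\frac{d\langle\mathsf M\rangle}{dt}=\sum_e\int_\Lambda q_e(V)\Pi_{a(e)}\big(D\Theta_N(Z)\xi_{e,x}\big)^2dx.$$

Step 5 applies with $\Pi$ in place of $P$, and the proof of Corollary 2 is unchanged. ∎

## 6. Examples

**FitzHugh–Nagumo.** Take two states $\pm$, with

$$f_\pm(v)=v(1-v)(v-\alpha)\mp K,\qquad q_{\mp\to\pm}(v)=\tfrac\epsilon2(\beta\pm v/K).$$

For large $K$, the standing assumptions hold on an interval $[-CK^{1/3},CK^{1/3}]$. With $w=K(p_+-p_-)$, system (1) becomes

$$v_t=v_{xx}+v(1-v)(v-\alpha)-w,\qquad w_t=\epsilon(v-\beta w).$$

Let $0<\alpha<1/2$, and let $\beta,\epsilon>0$ be small. For the fast pulse, zero is a simple eigenvalue of $L$ and the rest of the spectrum lies in $\operatorname{Re}\lambda\le-\gamma<0$ [Jo, Ya]. This implies (H) [Ev, GLS]. For this channel model, all our results are therefore unconditional.

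**Hodgkin–Huxley.** Treat one sodium and one potassium channel as a single channel with eight two-state gates $s_i\in\{0,1\}$. The standing assumptions hold on $[E_{\rm K},E_{\rm Na}]$.

As coordinates for $p$, use the gate means $m_i$ and the centred moments $\mathbb E_p\prod_{i\in I}(s_i-m_i)$ with $|I|\ge2$ (compare [Ke]). This change of variables is polynomial, with polynomial inverse. Each centred moment, and each difference of means of two gates of the same type, solves $\partial_ty=-r(v)y$ for some $r>0$. When all these quantities vanish, (1) is the classical four-variable Hodgkin–Huxley system.

The linearisation at a classical pulse is therefore triangular, and its additional components decay exponentially. So (H) holds whenever the classical pulse is linearly stable, as was found numerically in [EF].
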